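# A transversal Nash-Williams theorem and linear stability for transversal Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Staden described the approximate structure of collections of $n$ graphs on $n$ vertices that have minimum degree $(1/2-o(1))n$ and no transversal Hamilton cycle. We prove an exact structural statement for every minimum degree $d\ge(1/3+\varepsilon)n$. Such a collection has a parity obstruction, a connectivity obstruction, or a set of $d+1$ vertices that is independent in $2d+1$ of the graphs. Each of $1/3$, $d+1$ and $2d+1$ is best possible. We deduce the Cheng–Staden theorems with linear dependence between their parameters, which is optimal. We also give a necessary and sufficient condition for a transversal Hamilton cycle in a range of degrees of linear width below $n/2$.

## 1. Introduction

Let $\mathbf G=(G_1,\dots,G_n)$ be graphs on a common set $V$ of $n$ vertices. We call the indices *colours* and put $\delta(\mathbf G)=\min_c\delta(G_c)$. A subgraph is *rainbow* if its edges are given distinct colours, with an edge of colour $c$ belonging to $G_c$. We call $\mathbf G$ *Hamiltonian* if it has a rainbow (that is, transversal) Hamilton cycle.

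### Previous results

Joos and Kim [9] proved that $\mathbf G$ is Hamiltonian if $n\ge3$ and $\delta(\mathbf G)\ge n/2$. To my knowledge, the following are the strongest structural results for smaller minimum degree.

* **Cheng and Staden [4].** For every $\kappa>0$ there is $\mu>0$ such that, for large $n$, a non-Hamiltonian $\mathbf G$ with $\delta(\mathbf G)\ge(1/2-\mu)n$ is within $\kappa n^3$ edge edits of a half-split collection, or of some $\mathbf H_a^b$ with $a\ge1$ and $b=n-a$ odd. Likewise, $n-1$ such graphs with no rainbow Hamilton path are within $\kappa n^3$ edits of a half-split collection or of $\mathbf H^0_{n-1}$. Anastos and Chakraborti [2] proved a related stability result.
* **Cheng, Sun, Wang and Wei [5].** For large $n$, they determined all non-Hamiltonian collections with $\delta(\mathbf G)\ge n/2-1$.

Here $\mathbf H_a^b$ consists of $a$ copies of two disjoint cliques and $b$ copies of a complete bipartite graph, all on one equitable partition. A collection is *half-split* if some set of $\lfloor n/2\rfloor+1$ vertices is independent and completely joined to its complement in every colour.

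For a single graph much more is known. Nash-Williams [11] proved that a 2-connected graph with minimum degree $d\ge(n+2)/3$ is Hamiltonian unless it has an independent set of size $d+1$.

### New results

Write $d=\delta(\mathbf G)$. Given a partition $V=A\cup B$, an edge goes *across* if it joins $A$ to $B$.

* A **parity barrier** is a partition such that an odd number of the $G_c$ have all their edges across, and the others have no edge across.
* A **cut barrier** is a partition with $|A|,|B|\ge2$ and no rainbow matching of two edges across.
* A **space barrier** is a set of $d+1$ vertices that is independent in at least $2d+1$ of the $G_c$.

**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large $n$, every non-Hamiltonian $\mathbf G$ with $\delta(\mathbf G)\ge(1/3+\varepsilon)n$ has a parity barrier, a cut barrier or a space barrier.*

For identical graphs this is Nash-Williams' theorem in the stated range. The following non-Hamiltonian collections have no parity or cut barrier, and show that Theorem 1 is sharp in three ways. Here $\vee$ denotes the join and $2\le d<n/2$.

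1. Take $n$ copies of $K_2\vee3K_{(n-2)/3}$. The minimum degree is $(n+1)/3$ and the independence number is 3. So $1/3$ cannot be lowered.
2. Take $n$ copies of $K_d\vee(dK_1\cup K_{n-2d})$. The independence number is $d+1$, so $d+1$ cannot be increased.
3. Take $2d+1$ copies of $K_d\vee\overline{K_{n-d}}$ and let the other graphs be complete. A cycle has at most $2d$ edges meeting the $K_d$, so this collection is non-Hamiltonian. Hence $2d+1$ cannot be increased.

As in Nash-Williams' theorem, a space barrier need not prevent a Hamilton cycle. Near $n/2$ we can replace it by a true obstruction. Call $B\subseteq V$ **blocking** if $0<|B|<n/2$ and $V\setminus B$ contains no rainbow linear forest with $n-2|B|$ edges.

**Theorem 2.** *There are absolute constants $\mu_0>0$ and $n_0$ such that the following holds for $n\ge n_0$ and $d=\delta(\mathbf G)\ge(1/2-\mu_0)n$. The collection $\mathbf G$ is non-Hamiltonian if and only if it has a parity barrier, a cut barrier, or a blocking set of size at least $d-7(n-2d)^2/n$.*

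Nonempty subsets of blocking sets are blocking. So for $0<n-2d<\sqrt{n/7}$ the blocking set can be taken to have size exactly $d$. The cases $n-2d\in\{1,2\}$ give the three types of collection in the classification of [5]. For single graphs, characterisations of this kind go back to [6, 7].

**Corollary 3.** *There is an absolute $n_0$ such that, for all $n\ge n_0$ and all $\mu>0$, both Cheng–Staden theorems hold with $\kappa=8\mu$. This is optimal up to the constant factor.*

### Methods

The proof does not use a regularity lemma. Its main new ingredient is the switching argument of Section 3, which gives the exact values $d+1$ and $2d+1$.

Sections 5 and 6 use absorption [12], drawing on the colour absorbers of Montgomery, Müyesser and Pehova [10] and on Han's reachability classes [8]. The averaging step in Lemma 7 comes from [1, 9]. The balancing and cleaning in Proposition 8 follow the outline of the extremal arguments in [4, 5]. The only results used in the proof of Theorem 1 are the theorems of Hall and König and standard concentration inequalities.

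## 2. Conventions

We work with a sequence of collections with $n\to\infty$ and $d=\delta(\mathbf G)\ge(1/3+\varepsilon)n$, where $0<\varepsilon\le1/10$ is fixed. Thus $3d-n\ge3\varepsilon n$.

Asymptotic notation refers to this sequence. Implied constants and rates may depend on the sequence, but are uniform over the vertices, colours and sets under discussion. All assertions are for large $n$. We may pass to a subsequence finitely many times.

An *element* is a vertex or a colour. We write $N_c(v)$ for the neighbourhood of $v$ in $G_c$. The *link* of $v$ is
$$L(v)=\{(x,c):x\in N_c(v)\},$$
viewed as a bipartite graph between vertices and colours.

A *forest on $U$* always means a rainbow linear forest with vertex set $U$, together with its colouring. Isolated vertices count as paths. Vertices of degree at most one are *ends*, and the others are *interior*. There are at most as many interior vertices as edges. Unused colours are *free*. If $|B|=s$, a forest on $V\setminus B$ with $p$ paths has $n-s-p$ edges and $s+p$ free colours.

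## 3. Switching

In the next two definitions and in Lemma 4, the colours may be restricted to any fixed subset.

A forest $F$ on $U$ is *$t$-optimal* if every forest on $U$ with more edges has more than $t$ coloured edges that are not in $F$. Clearly:

> $(*)$ If $F$ is 1-optimal, a set consisting of one end of each path is independent in every free colour.

A vertex $u\in U$ is *$t$-rich* if $L(u)$ contains $50t$ pairs $(x,c)$ whose vertices are ends of distinct paths and whose colours are distinct and free.

**Lemma 4.** *Let $F$ be a $13t$-optimal forest on $U$ and let $R$ be a set of $t$-rich vertices. Then $F-R$ is $t$-optimal on $U\setminus R$. It has $|R|$ more paths and $2|R|$ more free colours than $F$.*

*Proof.* Let $S\subseteq R$ with $|S|\le6t$. Let $F'$ be a forest on $U\setminus S$ obtained from $F-S$ by adding at most $t$ and deleting at most $t$ coloured edges. We claim that
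$$e(F')+2|S|\le e(F).\tag{1}$$

All but at most $9t$ paths of $F$ are components of $F'$, and all but at most $t$ free colours stay free. For each $u\in S$ in turn, join $u$ to ends of two untouched paths, using two free colours. At most $21t$ paths and $13t$ colours are ever unavailable, so richness makes this possible. We obtain a forest on $U$ with $e(F')+2|S|$ edges, at most $13t$ of them new. This proves (1).

Taking $F'=F-S$ with $|S|\le2$ shows that the vertices of $R$ are interior and pairwise non-adjacent in $F$. This gives the two counts.

Suppose that a forest $F^*$ on $U\setminus R$ has more edges than $F-R$ and at most $t$ new edges. It then omits fewer than $t$ edges of $F-R$. Put into $S$ every vertex of $R$ that lies on an edge of $F$ sharing a vertex or a colour with a new edge. So far $|S|\le5t$.

Add to $F^*$ the vertices of $R\setminus S$ with their edges from $F$. The result is rainbow and has maximum degree at most two. Each of its cycles contains a new edge and a vertex of $R$. Delete one vertex of $R$ from each cycle and add it to $S$. Now $|S|\le6t$, and we have a forest $F'$ on $U\setminus S$ with
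$$e(F')=e(F^*)+2|R|-2|S|>e(F)-2|S|.$$
This contradicts (1). ∎

**Lemma 5.** *Suppose there is no space barrier, and let $B\subseteq V$ have size $s\ge d-o(n)$. Then every 13-optimal forest on $V\setminus B$ has at most $s$ paths.*

*Proof.* Suppose that such a forest $F$ has $p\ge s+1$ paths. Let $R$ be its set of 1-rich vertices. By Lemma 4, $F-R$ is 1-optimal and has $p+|R|$ paths and $s+p+2|R|$ free colours. If $s+|R|\ge d$, then $(*)$ gives a space barrier. Hence $s+|R|<d$, and $k=d-s$ satisfies $1\le k=o(n)$.

Let $I$, $J$ and $C$ be the sets of isolated vertices, interior vertices and free colours of $F$. Then $|C|\ge\max(|I|,n/2)$ and
$$|I|-|J|=p-e(F)=2p+s-n\ge3\varepsilon n-o(n).\tag{2}$$

For $u\in J\setminus R$ put $H_u=L(u)\cap(I\times C)$. By König's theorem, $H_u$ has a vertex cover of size less than 50, so it has $O(n)$ edges. For each $(a,c)\in I\times C$, the vertex $a$ has a $c$-neighbour outside $B\cup R$. This neighbour is interior, by optimality. So the graphs $H_u$ cover $I\times C$.

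We choose distinct $u_1,\dots,u_{2k}\in J\setminus R$ and disjoint two-element sets $T_1,\dots,T_{2k}\subseteq I\cup C$ such that both elements of $T_i$ have degree at least 10 in $H_{u_i}$.

To make the next choice, discard the pairs of $I\times C$ that meet an earlier $T_j$ or lie in an earlier $H_{u_j}$. This discards $O(kn)=o(n^2)$ pairs. By (2), at least $(|J|+2\varepsilon n)|C|$ pairs remain, so some new $H_u$ contains at least $(1+2\varepsilon)|C|$ of them. These form a graph with maximum degree at most $|C|$ and a cover of size less than 50. This graph has two elements of degree at least 10, since otherwise it would have at most $|C|+500$ edges. This completes the choice.

Orient the paths of $F$. Let $u_i^+$ be the successor of $u_i$, and let $c_i$ be the colour of $u_iu_i^+$. Let $Z$ consist of the first vertices of the paths and all the $u_i^+$. Let $C^+=C\cup\{c_1,\dots,c_{2k}\}$. Then
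$$|Z|=p+2k\ge d+1,\qquad |C^+|=s+p+2k\ge2d+1.$$
As there is no space barrier, $zz'\in G_c$ for some $z,z'\in Z$ and $c\in C^+$. Put $E=\{z,z',c\}$. Call $i$ *relevant* if $E$ contains $u_i^+$ or $c_i$. At most three indices are relevant.

*Case 1: $T_i\not\subseteq E$ for every relevant $i$.* For each relevant $i$, pick an element of $T_i\setminus E$ and extend it to a pair $(a_i,b_i)\in H_{u_i}$. We can make these pairs disjoint from $E$ and from each other, since each choice has to avoid at most seven elements. Replace $u_iu_i^+$ by $u_ia_i$ in colour $b_i$, for each relevant $i$. The $a_i$ were isolated, so the result is an oriented forest. In it $z$ and $z'$ are first vertices of different paths and $c$ is free. Add $zz'$ in colour $c$.

*Case 2: $T_i\subseteq E$ for some relevant $i$.* Then either $T_i=\{a,c\}$ and $E=\{a,u_i^+,c\}$, or $T_i=\{a,a'\}$ and $E=\{a,a',c_i\}$, where $a,a'\in I$. Delete $u_iu_i^+$, add $u_ia$ in a colour of $C\setminus\{c\}$, and add $zz'$ in colour $c$. This creates the segment $u_iau_i^+$ or $u_iaa'$ respectively.

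In both cases we obtain a larger forest with at most four new edges, a contradiction. ∎

**Definition.** A *bipartite configuration* consists of a set $B$ of size $s\ge d-o(n)$ and a forest on $V\setminus B$ with $s\pm o(n)$ paths, whose set $X$ of ends and set $C$ of free colours satisfy:

* **(P1)** $\sum_{x\in X,\,c\in C}|N_c(x)\setminus B|=o(n^3)$;
* **(P2)** $|N_c(u)\setminus B|\ge d-o(n)$ for all but $o(n^2)$ pairs $(u,c)\in B\times C$.

**Lemma 6.** *Suppose there is no space barrier and no subsequence has a bipartite configuration. Delete $w=o(n)$ vertices and $w$ colours. Then there is a forest on the remaining vertices, in the remaining colours, with at most $n^{0.1}$ paths.*

*Proof.* Work with the remaining vertices and colours, and take a forest $F$ with as many edges as possible. Suppose that along a subsequence it has $p>n^{0.1}$ paths. It also has $p$ free colours.

Let $B$ be the set of 13-rich vertices of $F$, and let $R$ be the set of 1-rich vertices of $F-B$. Put $h=|B|+|R|$. By two applications of Lemma 4, $F-B-R$ is 1-optimal and has $p+h$ paths and $p+2h$ free colours. By $(*)$, either $p+h\le d$ or $p+2h\le2d$. In both cases
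$$p+2|B|+2|R|\le2d.\tag{3}$$

Choose one end $x_i$ of each path and pair these ends with the free colours $c_i$. A remaining vertex outside $B$ lies in fewer than 650 of the sets $N_{c_i}(x_i)$. So $p(d-w)\le p|B|+650n$, and $|B|\ge d-o(n)$. By (3), $p$ and $|R|$ are $o(n)$.

Consider $F-B$, with ends $X$ and free colours $C$. It has $|B|+o(n)$ paths. If $v\notin B\cup R$ is a remaining vertex, König's theorem applied to paths and colours gives $|L(v)\cap(X\times C)|=O(n)$. Since $|R|+w=o(n)$, (P1) follows.

Since $|B|\le d$, (P1) implies that $xu\in G_c$ for all but $o(n^3)$ triples $(x,u,c)\in X\times B\times C$. As $|X|\ge d-o(n)$, this gives (P2). Restore the deleted vertices as isolated vertices and the deleted colours as free colours. We obtain a bipartite configuration, a contradiction. ∎

## 4. Completing a bipartite configuration

We need a lemma on digraphs with unequal in- and out-degree bounds. For equal bounds and no bad pairs, an exact result is proved in [3].

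**Lemma 7.** *Fix $\eta>0$ and let $m\to\infty$. Let $D_1,\dots,D_m$ be digraphs on the same $m$ vertices. Suppose that some vertex–colour pairs are called bad, that each vertex and each colour is in $o(m)$ bad pairs, and that every other (good) pair $(v,c)$ satisfies*
$$d_c^+(v)\ge\alpha m,\qquad d_c^-(v)\ge\beta m,$$
*where $\alpha+\beta\ge1+\eta$. Then there is a rainbow directed Hamilton cycle.*

*Proof.* By symmetry assume $\alpha\ge\beta$. Delete from $D_c$ every arc whose tail forms a bad pair with $c$. After slightly reducing $\beta$ and $\eta$, the hypotheses still hold.

By a random choice, there is a set $Q$ of $q=\lceil\eta m/100\rceil$ vertices such that
$$|N_a^+(x)\cap N_b^-(y)\cap Q|\ge\eta q/2\quad\text{for all good }(x,a),(y,b).\tag{4}$$

*An almost spanning cycle.* Choose $P_1,P_2,\dots$ successively, each a longest rainbow directed path outside $Q$ on unused vertices and colours. At least $q$ colours always remain unused. Let $U_j$ be the set of vertices outside $Q\cup P_1\cup\dots\cup P_j$.

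Let $z\in U_j$, and let $a\ne b$ be unused colours that are good for $z$. We cannot insert $z$ into any $P_i$ with $i\le j$, so $d_a^-(z,P_i)+d_b^+(z,P_i)\le|V(P_i)|+1$. Therefore
$$d_a^-(z,U_j)+d_b^+(z,U_j)\ge|U_j|+\eta m-q-j.$$
For $j\le2/\eta$ this gives $d_b^+(z,U_j)\ge\eta m/2$. If $U_j\neq\emptyset$, a greedy construction then shows that $P_{j+1}$ has at least $\eta m/2$ vertices. So at most $2/\eta$ paths cover all vertices outside $Q$. Using (4), join them into a rainbow directed cycle $K$.

*Choosing the last vertex.* Say that an arc $uv$ of $K$, of colour $c$, *sees* $y$ if $uy\in D_c$. Each arc sees at least $\alpha m$ vertices, so some $y$ is seen by at least $\alpha|V(K)|$ arcs. If $y\in K$, remove it and close the cycle through another vertex of $Q$, using (4).

List the vertices off the cycle as $y_1,\dots,y_r$ with $y_r=y$. Here $r=q-O(1)$, and exactly $r$ colours are unused. By Hall's theorem, these colours can be assigned bijectively to the $r$ entries of the list $y_1,y_1,y_2,\dots,y_{r-1}$ so that all pairs are good. Indeed, the relevant bipartite graph has minimum degree $r-o(m)$.

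*Insertion.* Insert $y_1,\dots,y_{r-1}$ in turn. For $y_1$ use its two assigned colours. For a later $y_i$ use its assigned colour and the colour released in the previous step. Given two good colours, there are at least $\eta m-2r$ arcs into which $y_i$ can be inserted. Choose one whose colour, which is now released, is good for $y_{i+1}$.

There remain the vertex $y$ and one colour $b$, which is good for $y$. At least $\alpha m-3q$ arcs of the cycle see $y$, and at least $\alpha m$ arcs have their head in $N_b^+(y)$. Since $2\alpha m-3q>m$, some arc $uv$ has both properties. Replace it by $uy$ in the colour of $uv$ and $yv$ in colour $b$. ∎

**Proposition 8.** *Suppose there is a bipartite configuration and no parity barrier. Then there are a set $B$ with $d-o(n)\le|B|\le n/2$ and a forest $F$ on $V\setminus B$ with $|B|\pm o(n)$ paths, with the following property. If some forest on $V\setminus B$ has exactly $|B|$ paths and differs from $F$ in $o(n)$ coloured edges, then $\mathbf G$ is Hamiltonian.*

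*Proof.* **Step 1: choosing the sides.** Let $B_0,F_0,X_0,C_0$ be the given configuration. The number of interior vertices of $F_0$ is at most $n-2d+o(n)\le d-3\varepsilon n+o(n)$. So every vertex has at least $2\varepsilon n$ neighbours in $X_0\cup B_0$ in every colour. Put
$$B=\{v:|L(v)\cap(X_0\times C_0)|\ge\varepsilon n|C_0|\}.$$
Every $v\notin B$ has at least $\varepsilon n|C_0|$ link pairs in $B_0\times C_0$. By (P1), $|B\setminus B_0|=o(n)$. By (P2), all but $o(n^2)$ pairs $(u,c)\in B_0\times C_0$ satisfy $|N_c(u)\cap X_0|\ge2\varepsilon n$, so $|B_0\setminus B|=o(n)$.

Let $A=V\setminus B$ and $s=|B|$. Obtain a forest $F$ on $A$ from $F_0$ by deleting $B\setminus B_0$ and adding $B_0\setminus B$ as isolated vertices. Let $X$ be its set of ends and $C$ its set of free colours. Then:

* **(a)** each vertex of $A$ has $\Omega(n^2)$ link pairs in $B\times C$, and each vertex of $B$ has $\Omega(n^2)$ link pairs in $X\times C$;
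* **(b)** for all but $o(n^2)$ pairs $(v,c)\in(X\cup B)\times C$, the vertex $v$ has at least $d-o(n)$ neighbours of colour $c$ on the other side of $(A,B)$;
* **(c)** $s\ge d-o(n)$, and $F$ has $s\pm o(n)$ paths.

These properties survive any $o(n)$ changes to $F$. If $s>n/2$, then (c) gives $s=n/2+o(n)$ and $e(F)=o(n)$. In that case interchange $A$ and $B$ and let $F$ be edgeless. This preserves (a)–(c). We have now defined $B$ and $F$.

Suppose a forest with exactly $s$ paths exists as in the statement. Rename it $F$, and update $X$ and $C$.

**Step 2: parity and balance.** Call a colour *crossing* if it has at least $\varepsilon n^2/3$ edges between $X$ and $B$, and *inner* otherwise. As in Step 1, every vertex has at least $2\varepsilon n$ neighbours in $X\cup B$ in every colour. Also $|X|,|B|\ge n/3$. So an inner colour has at least $\varepsilon n^2/6$ edges inside each of $X$ and $B$. By (b), only $o(n)$ free colours are inner.

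A coloured edge *conforms* if it goes across and has a crossing colour, or lies inside a side and has an inner colour.

Regard $F$ as a forest on $V$ in which the vertices of $B$ are isolated. As we modify $F$, let $q$ be its number of free inner colours, and put
$$\Delta=e(F[A])-e(F[B])-(n-2s).$$
Initially $\Delta=0$. We arrange, by $O(1)$ changes, that
$$|\Delta|\le q\quad\text{and}\quad\Delta\equiv q\pmod2.\tag{5}$$
If $q$ is even there is nothing to do. If $q$ is odd and $F$ has an edge of a crossing colour, delete that edge.

In the remaining case the total number of crossing colours is $2s-q$, which is odd. As there is no parity barrier, some coloured edge $e$ does not conform. Delete the at most five edges of $F$ that share a vertex or a colour with $e$. Each deletion lowers $\Delta$ by one and raises $q$ by one. So afterwards $|\Delta|\le q-1$ and $\Delta+q$ is odd. Adding $e$ either lowers $q$ by one or changes $\Delta$ by one, and (5) follows.

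Now use the $q$ free inner colours on new edges joining ends of different paths: $(q-\Delta)/2$ inside $A$ and $(q+\Delta)/2$ inside $B$. This can be done greedily. Indeed, each colour has $\Omega(n^2)$ candidate edges, only $o(n)$ ends have been lost, and at most $n$ pairs of ends would close a cycle. Now $\Delta=0$ and every free colour is crossing.

**Step 3: cleaning.** Call a pair $(v,c)$, with $v$ an end and $c$ free, *bad* if $v$ has fewer than $d-\varepsilon n/10$ neighbours of colour $c$ on the other side. By (b), there are at most $\theta^2n^2$ bad pairs for some $\theta=o(1)$. Call an element *exceptional* if it is in more than $\theta n$ bad pairs. There are $o(n)$ exceptional elements.

Add $o(n)$ edges across, always joining ends of different paths, as follows.

1. Use each exceptional colour.
2. Raise the degree of each exceptional vertex to two.
3. For each path with one end on each side, join its end in $B$ to a path with both ends in $A$.

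The first step is possible because all free colours are crossing. The other two are possible by (a). Only $o(n)$ paths are treated in the third step, since each contains an edge across.

Every path now has both ends in $A$ or both ends in $B$; call these $A$-paths and $B$-paths. Since $\Delta=0$,
$$\sum_{v\in A}(2-\deg_Fv)=\sum_{v\in B}(2-\deg_Fv).$$
So there are equally many paths of each kind, say $m$, and $m=s\pm o(n)$. There are $n-2m$ edges and $2m$ free colours. Each end and each free colour is in $o(n)$ bad pairs.

**Step 4: closing the cycle.** Orient the paths independently at random. All but $o(n)$ vertices of $B$ are isolated. So for a good pair $(x,c)$ with $x\in A$, the set $N_c(x)$ contains at least $d-\varepsilon n/5$ first vertices of $B$-paths. The same bound holds for last vertices.

For a good pair $(u,c)$ with $u\in B$,
$$\sum_{v\in N_c(u)\cap A}\frac{2-\deg_Fv}{2}\ge d-\frac{\varepsilon n}{10}-(n-2m).$$
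The left side is the expected number of first vertices of $A$-paths in $N_c(u)$, and also the expected number of last vertices. By Hoeffding's inequality, we can fix the orientations so that all these numbers are at least $d-n+2m-\varepsilon n/5$. The two lower bounds have sum
$$m+(2d+m-n)-2\varepsilon n/5\ge m+2\varepsilon n.$$

Label the $A$-paths $P_1,\dots,P_m$ and the $B$-paths $Q_1,\dots,Q_m$. For $m$ of the free colours $c$, define a digraph on $[m]$ with an arc $ij$, $i\ne j$, when the last vertex of $P_i$ is $c$-adjacent to the first vertex of $Q_j$. Call $(i,c)$ bad if $c$ is bad for an end of $P_i$ or $Q_i$. Lemma 7 applies, and joins each $A$-path to a different $B$-path.

We now have $m$ paths running from $A$ to $B$. Apply Lemma 7 in the same way with these paths as vertices and with the other $m$ free colours. This gives a rainbow Hamilton cycle. ∎

**Corollary 9.** *If there is a bipartite configuration but no space or parity barrier, then $\mathbf G$ is Hamiltonian.*

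*Proof.* Take $B$ and $F$ from Proposition 8. While the forest has more than $|B|$ paths, Lemma 5 lets us enlarge it by $O(1)$ changes. Once it has at most $|B|$ paths, delete edges until it has exactly $|B|$, which is possible since $|B|\le n/2$. This makes $o(n)$ changes in total. ∎

## 5. Vertex classes and colour classes

Let $|Y|=\Theta(n)$ and let $\omega:Y\times Y\to[0,1]$ be symmetric. Write $\omega(S,T)=\sum_{x\in S,y\in T}\omega(x,y)$, and write $\omega^j$ for the matrix power. Call $\omega$ *cohesive* if
$$\omega(S,Y\setminus S)=\Omega(|S||Y\setminus S|)\quad\text{for all }S\subseteq Y.$$
A *sparse cut* is a partition of $Y$, along a subsequence, into two sets of size $\Omega(n)$ with weight $o(n^2)$ between them.

**Lemma 10.**

1. *If $\omega(y,Y)=\Omega(n)$ for all $y$ and there is no sparse cut, then $\omega$ is cohesive.*
2. *If $\omega$ is cohesive, then for all $x,y\in Y$ there is $j$ with $2\le j=O(1)$ and $\omega^j(x,y)=\Omega(n^{j-1})$.*

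*Proof.* (1) Otherwise, along a subsequence, there are nonempty sets $S$ with $|S|\le|Y|/2$ and $\omega(S,Y\setminus S)=o(n|S|)$. This weight is at least $|S|(\Omega(n)-|S|)$. So $|S|=\Omega(n)$, and we have a sparse cut.

(2) Cohesion gives $\omega(z,Y)\ge\beta n$ for all $z$ and some constant $\beta>0$. For a sufficiently small constant $\gamma>0$ put
$$S_1=\{z:\omega(x,z)\ge\gamma\},\qquad S_{i+1}=S_i\cup\{z:\omega(z,S_i)\ge\gamma n\}.$$
Then $|S_1|\ge\beta n/2$. While $|Y\setminus S_i|\ge\beta n/2$, cohesion gives $|S_{i+1}\setminus S_i|=\Omega(n)$. So for some $i=O(1)$ we have $|Y\setminus S_i|<\beta n/2$, and hence $\omega(y,S_i)\ge\beta n/2$.

By induction and the pigeonhole principle, each $z\in S_i$ has $\omega^j(x,z)=\Omega(n^{j-1})$ for some $1\le j\le i$. One further step reaches $y$. ∎

A family of $j$-tuples of elements, with $j=O(1)$, is *dense* if it has $\Omega(n^j)$ members. We record a coloured walk between two given vertices as the tuple of its interior vertices and its colours.

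The next lemma provides *vertex classes* and *colour classes*. Given these, call a coloured edge *basic* if it lies within one vertex class and its colour belongs to a colour class. For vertices $x,y$ and colours $c,c'$ put
$$\sigma(x,y)=n^{-2}\,|\{(v,c):xv\text{ and }yv\text{ are basic edges of colour }c\}|,$$
$$\tau(c,c')=n^{-2}\,|\{uv:uv\text{ is a basic edge in both colours }c,c'\}|.$$

**Lemma 11.** *Suppose there is no space barrier and no subsequence has a bipartite configuration. Along a subsequence there are a partition of $V$ into one or two vertex classes, one or two disjoint colour classes, and a constant $\ell\ge2$, such that all classes have size $\Omega(n)$ and:*

* **(C1)** *$\sigma$ is cohesive on each vertex class, and $\tau$ is cohesive on each colour class;*
* **(C2)** *$L(x)\cap(W\times C)$ is dense for each vertex class $W$, colour class $C$ and $x\in W$;*
* **(C3)** *any distinct $x,y$ in a vertex class $W$ are joined by a dense family of rainbow paths inside $W$ that use exactly $\ell$ colours of each colour class and no other colours.*

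*Proof.* Put $\sigma_0(x,y)=n^{-2}|L(x)\cap L(y)|$. Then
$$\sigma_0(S,T)=n^{-2}\sum_{v,c}|N_c(v)\cap S|\,|N_c(v)\cap T|,$$
and $\sigma_0(x,V)\ge d^2/n$. By Lemma 10(1), $\sigma_0$ is cohesive or has a sparse cut.

**Case 1: $\sigma_0$ is cohesive.** Take $V$ as the only vertex class.

Define a graph $\Gamma$ on the colours by joining two colours if they share at least $\varepsilon n^2/2$ edges. Any three colours have at least $(1+3\varepsilon)n^2/2$ edges in total, so $\Gamma$ has no independent triple.

If $\Gamma$ has a sparse cut, split the colours into its two parts. Otherwise keep one part. No part has a sparse cut, because three sets of size $\Omega(n)$ with $o(n^2)$ edges between them would contain an independent triple.

In a part $Y$, the vertices of degree less than $|Y|/3$ in $\Gamma[Y]$ form a clique. Along a subsequence, the minimum degree of $\Gamma[Y]$ is $\Omega(n)$ or $o(n)$. In the second case this clique has size $o(n)$, and we remove it. The resulting parts $C_1,\dots,C_k$, where $k\le2$, are the colour classes. They contain all but $o(n)$ colours.

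By Lemma 10(1), the adjacency function of $\Gamma$ is cohesive on each class, and hence so is $\tau$. Also $\sigma=\sigma_0-o(1)$. Thus (C1) holds, and (C2) is immediate.

For (C3), let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z_2^k$. On $V\times\mathbb Z_2^k$ define
$$\omega\big((u,h),(v,h+e_j)\big)=|\{c\in C_j:uv\in G_c\}|/n,$$
with all other weights zero. All weighted degrees are $\Omega(n)$.

Suppose $S$ is one side of a sparse cut, and put $S_v=\{h:(v,h)\in S\}$. All but $o(n^3)$ coloured edges $uv$ have their colour in some $C_j$ and satisfy $S_u=S_v+e_j$. Hence $S_x=S_y$ for all but $o(n^4)$ quadruples $(x,y,v,c)$ with $x,y\in N_c(v)$. By cohesion of $\sigma_0$, there is a set $T$ with $S_v=T$ for all but $o(n)$ vertices $v$.

Each colour class has $\Omega(n^3)$ coloured edges, so $T=T+e_j$ for every $j$. Thus $T$ is empty or all of $\mathbb Z_2^k$, and one side of the cut has size $o(n)$. This is a contradiction, so $\omega$ is cohesive.

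Apply Lemma 10(2) to $(x,0)$ and $(y,0)$. By the pigeonhole principle, there are even numbers $t_j=O(1)$, not all zero, and a dense family of $x$–$y$ walks with $t_j$ colours from $C_j$ for each $j$.

We can increase any $t_j$ by two as follows. For a dense set of choices of all the other coordinates, the first interior vertex ranges over a set $Z$ of size $\Omega(n)$. Replace this vertex by a walk $vwv'$ with $v,v'\in Z$ and both colours in $C_j$. By Cauchy–Schwarz, the number of such walks is
$$\sum_w\Big(\sum_{c\in C_j}|N_c(w)\cap Z|\Big)^2\ge\frac{(d|Z||C_j|)^2}{n}=\Omega(n^5).$$
So the new family is dense. Repeating this, we make all $t_j$ equal to one even constant $\ell$, independent of $x$ and $y$. The family stays dense when walks with a repeated element are discarded. This proves (C3).

**Case 2: $\sigma_0$ has a sparse cut $(A,B)$.** Let $f_c(v)\in\{A,B\}$ be a side containing at least half of $N_c(v)$. Then $\sum_{v,c}|N_c(v)\setminus f_c(v)|=o(n^3)$. So for some $\theta=o(1)$, all but $\theta n$ colours $c$ satisfy
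$$\sum_v|N_c(v)\setminus f_c(v)|\le\theta^2n^2.$$

Fix such a colour. For $Y,Z\in\{A,B\}$ let $V_{YZ}=\{v\in Y:f_c(v)=Z\}$. With at most $\theta^2n^2$ exceptions, an edge of $G_c$ with one end in $V_{YZ}$ has its other end in $V_{ZY}$. If $|V_{YZ}|\ge\theta n$, averaging gives $|V_{ZY}|\ge d-2\theta n$. The same argument then gives $|V_{YZ}|\ge d-2\theta n$.

Since $d-2\theta n>n/3$, at most two of the four sets are this large, and the others have size less than $\theta n$. Each side contains a large set. So the large sets are either $V_{AA},V_{BB}$ or $V_{AB},V_{BA}$. It follows that $|A|,|B|\ge d-o(n)$, and that $G_c$ has either $o(n^2)$ edges across or $o(n^2)$ edges inside the sides.

Let $C$ be the set of colours of the first kind. Suppose $|C|=o(n)$ along a subsequence. Then only $o(n^3)$ coloured edges lie inside the sides. Say $|B|\le|A|$. By Lemma 5, a largest forest on $A$ has at most $|B|$ paths. Deleting edges gives a forest with exactly $|B|$ paths, and hence a bipartite configuration. This is excluded, so $|C|=\Omega(n)$. Take $C$ as the only colour class.

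Simultaneously move to the other side every vertex for which more than half of its edges with colours in $C$ go across. Only $o(n)$ vertices move. The two new sides are the vertex classes, and (C2) holds. Each class $W$ has size at most $n-d+o(n)\le2d-2\varepsilon n$.

Call $(v,c)\in W\times C$ *typical* if $|N_c(v)\cap W|\ge d-\varepsilon n/2$. Each $c\in C$ is in $o(n)$ atypical pairs. For any two typical pairs in $W\times C$, the two neighbourhoods share at least $\varepsilon n$ vertices of $W$.

Consequently $\tau=\Omega(1)$ on $C\times C$, and $\sigma(x,y)=\Omega(1)$ for all $x,y\in W$ outside a set of $o(n)$ vertices. By (C2), the link of every $x\in W$ contains $\Omega(n^2)$ typical pairs of $W\times C$, so $\sigma(x,W)=\Omega(n)$. Lemma 10(1) now gives (C1).

For (C3) take $\ell=4$ and count paths $xx'zy'y$ with colours $c_1,c_2,c_3,c_4\in C$. There are $\Omega(n^3)$ choices of $(x',c_1,c_2)$ with $x'\in N_{c_1}(x)\cap W$ and $(x',c_2)$ typical. The same holds for $(y',c_4,c_3)$. There are then at least $\varepsilon n$ choices for $z$. Discarding tuples with repeated elements leaves a dense family. ∎

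## 6. Absorption and the proof of Theorem 1

Fix classes as in Lemma 11.

* A *slot* for a vertex class $W$ is a tuple $(u,c,c',w)$, where $u,w\in W$ and $c,c'$ belong to colour classes. It *accepts* $x\in W$ if $ux\in G_c$ and $xw\in G_{c'}$. We view it as a two-edge path with a vacant middle vertex.
* A *slot* for a colour class $C$ is a pair $uv$ inside a vertex class. It *accepts* $c\in C$ if $uv\in G_c$. We view it as an edge with a vacant colour.

Put $m=\lfloor n^{0.3}\rfloor$.

**Lemma 12.** *Suppose we are given $O(1)$ forbidden elements, and $O(n^2)$ dense families of tuples whose coordinates all lie in classes. For each class $Y$ we can choose $m$ slots for $Y$ and $m$ elements of $Y$, called owners, such that:*

* **(A1)** *all owners and all entries of chosen slots are distinct, and none is forbidden;*
* **(A2)** *each given family has $\Omega(m)$ disjoint members consisting of owners;*
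* **(A3)** *if $Z\subseteq Y$ has size $m$ and contains all but $o(m)$ of the owners in $Y$, then $Z$ can be assigned bijectively to the chosen slots for $Y$ so that each slot accepts its element.*

*Proof.* For $x,y\in Y$, let $\pi(x,y)$ be the proportion of slots for $Y$ that accept both. Then $\pi(x,y)\ge\sigma(x,y)^2$ for a vertex class and $\pi(x,y)\ge\tau(x,y)$ for a colour class. By (C1) and Cauchy–Schwarz, $\pi$ is cohesive.

Discard the slots that accept fewer than $\lambda n$ elements. They contribute at most $\lambda n\min(|S|,|Y\setminus S|)$ to $\pi(S,Y\setminus S)$. So for a small constant $\lambda>0$, the contribution of the remaining slots is still cohesive. In particular, each $y\in Y$ is accepted by a set of remaining slots that forms a proportion $\Omega(1)$ of all slots. Redefine $\pi$ using only the remaining slots.

For each class take $m$ independent *samples*. A sample is a uniformly random remaining slot together with an owner chosen uniformly from the elements that it accepts. An owner equals any given $y\in Y$ with probability $\Theta(1/n)$. An entry of a slot equals any given element, or another entry of the same slot, with probability $O(1/n)$. An owner is never an entry of its own slot. So (A1) fails with probability $O(m^2/n)=o(1)$.

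For (A2), pass to a dense subfamily in which the class of each coordinate is fixed. Form $\Omega(m)$ disjoint groups of samples with this pattern of classes. The owners in each group form a member of the family with probability $\Omega(1)$, independently. Chernoff's bound and a union bound give (A2) with high probability.

For $x\in Y$ and a sampled slot $s$ for $Y$, a *chain from $x$ to $s$* is a sequence $s_1,\dots,s_j$ of other sampled slots for $Y$ such that:

* $s_1$ accepts $x$;
* $s_{i+1}$ accepts the owner of $s_i$ for $i<j$;
* $s$ accepts the owner of $s_j$.

Condition on $s$, and let $T$ be the set it accepts, so $|T|\ge\lambda n$. A sample accepts $z$ and has owner $y$ with probability at least $\pi(z,y)/n$. So $j$ given samples form a chain with probability at least
$$n^{-j}\sum_{y\in T}\pi^j(x,y).$$
By Lemma 10(2), this is $\Omega(1)$ for some $j=O(1)$. Grouping the samples as before, with high probability every pair $(x,s)$ has $\Omega(m)$ disjoint chains of bounded length. Fix an outcome with all these properties.

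Given $Z$ as in (A3), pair its $o(m)$ non-owners $x$ with the slots $s$ whose owners are not in $Z$. Greedily choose disjoint chains for these pairs, avoiding all slots whose owners are not in $Z$. Along each chain, put $x$ into $s_1$ and move each owner to the next slot, ending at $s$. Give every other slot its own owner. ∎

**Proof of Theorem 1.** Suppose there is a sequence of non-Hamiltonian collections with none of the three barriers. By Corollary 9, no subsequence has a bipartite configuration. Take classes from Lemma 11.

**Step 1: a matching that controls parity.** If there is one vertex class, say that every coloured edge *conforms*, and put $M=\emptyset$.

Suppose there are two vertex classes $A,B$. Call a colour *crossing* if it is in no colour class and more than half of its edges go across. Call all other colours *inner*. Define conforming edges as in Proposition 8. Every colour has $\Omega(n^2)$ conforming edges; for colours in classes this follows from (C1).

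We choose a rainbow matching $M$ of at most three edges, at least two of them across, such that
$$\#\{\text{edges of }M\text{ across}\}+\#\{\text{crossing colours not on }M\}\ \text{ is even.}\tag{6}$$
Let $b$ be the number of crossing colours.

* If $b=0$, take a rainbow matching of two edges across. One exists because there is no cut barrier.
* If $b=1$, take an edge of inner colour from such a matching, and add a disjoint conforming edge of the crossing colour.
* If $b\ge2$ is even, take disjoint conforming edges of two crossing colours.
* If $b\ge3$ is odd, take a nonconforming edge, which exists because there is no parity barrier. Add disjoint conforming edges of two crossing colours not yet used.

**Step 2: the absorber.** Apply Lemma 12, forbidding the elements of $M$. The given families are those in (C2) and (C3) and, for each colour, the set of its conforming edges, viewed as pairs of vertices.

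For each vertex class $W$, use (C3) to join all chosen slots lying inside $W$ into one path $P_W$ with vacancies. The joining paths can be chosen on new elements that are not owners, since only $O(m)=o(n)$ elements have to be avoided.

Set aside the elements of $M$, the elements on the paths $P_W$, and all owners. There is one owner for each vacancy, so the numbers of vertices and colours set aside differ by $O(1)$. Set aside $\Theta(n^{0.2})$ further *spare* elements of each class, so that the two totals become equal.

**Step 3: covering the rest.** By Lemma 6, there is a forest $F$ on the remaining vertices, in the remaining colours, with at most $n^{0.1}$ paths. If it has an odd number of nonconforming edges, delete one of them. It leaves $O(n^{0.1})$ of the remaining colours unused. Place each of these that belongs to no class on a conforming edge between two owners. By (A2) these edges can be chosen disjoint.

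Let $\mathcal P$ consist of these edges, the edges of $M$, the paths $P_W$ and the paths of $F$. This is a family of $O(n^{0.1})$ disjoint paths. No colour is repeated, and every colour outside the classes is used.

We can orient the paths of $\mathcal P$ and order them cyclically so that the last vertex of each is in the same class as the first vertex of the next. With one vertex class this is trivial. With two, all crossing colours are used and the number of nonconforming edges outside $M$ is even. By (6), the number of edges across is even. Hence the number of paths with ends in different classes is even, and it is positive because of $M$. Traverse these paths alternately from $A$ to $B$ and from $B$ to $A$, and insert the other paths on the appropriate sides.

**Step 4: using the exact number of elements.** Joining consecutive paths as in (C3) would use a known number $g_Y=O(n^{0.1})$ of elements from each class $Y$. Put
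$$h_Y=\#\{\text{elements of }Y\text{ not on }\mathcal P\}-m-g_Y.$$
Because of the spare elements, $0<h_Y=O(n^{0.2})$.

Let $n'$ be the length of the cycle that the joining would produce, with vacant positions counted. The sum of $h_Y$ over the vertex classes is $n-n'$. So is the sum over the colour classes.

While these sums are positive, choose a vertex class $W$ and a colour class $C$ with $h_W,h_C>0$. Extend $P_W$ by one edge, using (C2), with a new vertex from $W$ and a new colour from $C$. This lowers $h_W$ and $h_C$ by one. When all $h_Y$ are zero, join the paths cyclically using (C3). These operations need only $O(n^{0.2})=o(m)$ new elements. By (A2), we can take all of them to be owners.

Each class now has exactly $m$ unused elements, and they include all but $o(m)$ of its owners. By (A3), they fill the vacancies. We obtain a rainbow Hamilton cycle, a contradiction. ∎

## 7. Proofs of Theorem 2 and Corollary 3

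**Proof of Theorem 2.** A Hamilton cycle has an even number of edges across any partition. It has two disjoint edges across if both sides have at least two vertices. Deleting a nonempty set $B$ from it leaves a linear forest with at least $n-2|B|$ edges. So each of the three structures prevents Hamiltonicity.

Suppose the converse fails for every choice of $\mu_0$ and $n_0$. Then there is a sequence of non-Hamiltonian collections with $d\ge n/2-o(n)$ and none of the three structures. By Theorem 1 there is a space barrier $X$. In particular $d<n/2$.

The set $V\setminus X$ and the edgeless forest on $X$ form a bipartite configuration. Indeed, both sets have size $n/2\pm o(n)$. In all but $o(n)$ colours $X$ is independent, and then all but $o(n^2)$ pairs between $X$ and $V\setminus X$ are edges.

Take $B$ and $F$ from Proposition 8. Both $e(F)$ and $n-2|B|$ are $o(n)$. Any forest on $V\setminus B$ with $n-2|B|$ edges has exactly $|B|$ paths and differs from $F$ in $o(n)$ edges. So there is no such forest. This forces $|B|<n/2$, and $B$ is blocking. Enlarge $B$ to a maximal blocking set and put $r=n-2|B|$, so that $1\le r=o(n)$.

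For $v\notin B$, let $H_v$ be the set of pairs $(a,c)\in L(v)$ with $a\notin B$. We claim that $H_v$ has no matching of size $3r$. Suppose it has one. If $r\le2$, two of its pairs give a rainbow two-edge path outside $B$, a contradiction. If $r\ge3$, maximality gives a rainbow linear forest with $r-2$ edges outside $B\cup\{v\}$. Its edges and colours meet at most $3(r-2)$ pairs of the matching. So we can add a disjoint two-edge path centred at $v$, again a contradiction. By König's theorem, $|H_v|\le3rn$.

Put $k=d-|B|$. We may assume $k>0$. A largest forest on $V\setminus B$ has fewer than $r$ edges. So it has fewer than $r$ interior vertices, at least $n/2-2r$ isolated vertices and at least $n-r$ free colours. In each free colour, each isolated vertex has at least $k$ neighbours outside $B$, all of them interior. Hence
$$k(n/2-2r)(n-r)\le3r^2n.$$
Thus $k\le(6+o(1))r^2/n=o(r)$. Since $r=n-2d+2k$, we get $r=(1+o(1))(n-2d)$, and so $k\le7(n-2d)^2/n$. Therefore $B$ is a blocking set of the required size, a contradiction. ∎

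**Proof of Corollary 3.** Any two collections of the same number $n'\le n$ of graphs on $V$ are within $n^3/2$ edits. So we may assume $\mu<1/16$, and Theorem 1 applies with $\varepsilon=1/10$. Let $\mathbf G$ be non-Hamiltonian and put $k=n/2-d\le\mu n$. By the Joos–Kim theorem, $k\ge1/2$.

*Space barrier $X$.* Extend $X$ by at most $k$ vertices to a set $X'$ of size $\lfloor n/2\rfloor+1$. In a colour in which $X$ is independent, each vertex of $X$ has fewer than $2k$ non-neighbours outside $X$. Add these missing edges and correct all pairs meeting $X'\setminus X$. This costs at most $2k(d+1)+k(n-1)\le2kn$ edits per colour. There are fewer than $2k$ other colours, each costing at most $n^2/2$. So at most $3kn^2$ edits give a half-split collection.

*Parity barrier $(A,B)$.* Both sides have size between $d$ and $n-d$. Complete each graph to two cliques or to a complete bipartite graph, at a cost of at most $kn$ per colour. Make the partition equitable by moving at most $k$ vertices, again at a cost of at most $kn$ per colour. This gives $\mathbf H_a^b$ with $b$ odd. If $a=0$, change the type of two colours. The total cost is at most $2kn^2+n^2$.

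*Cut barrier $(A,B)$.* If there is a coloured edge across, then every other one shares a vertex or its colour with it. It follows that at most $5n^2/4$ coloured edges go across, and that $|A|,|B|\ge d$. Deleting these edges and completing both sides to cliques costs at most $kn^2+5n^2/2$. Making the partition equitable and changing the type of one colour gives $\mathbf H_{n-1}^1$. The total cost is at most $2kn^2+3n^2$.

In every case the cost is at most $8kn^2\le8\mu n^3$.

For $n-1$ graphs with no rainbow Hamilton path, add a complete graph as the $n$th colour. The new collection is non-Hamiltonian and has no parity barrier. A space barrier is treated as above. In a cut barrier, no original graph has an edge across, so at most $2kn^2$ edits give $\mathbf H_{n-1}^0$.

For optimality, fix $\mu\in(0,1/2)$, let $4\mid n$ be large, and put $d=\lceil(1/2-\mu)n\rceil$. Replace each member of $\mathbf H_{n-1}^1$ (or of $\mathbf H_{n-1}^0$, for paths) by a $d$-regular spanning subgraph. The result has no rainbow Hamilton cycle (respectively, path) and has $(1/4-\mu/2+o(1))n^3$ edges. Every target collection has at least $(1/4-o(1))n^3$ edges. So $\kappa\ge\mu/2$ is necessary. ∎

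The proofs do not give explicit values for $\mu_0$ or for the lower bounds on $n$. They also leave open whether $\varepsilon n$ in Theorem 1 can be replaced by a constant.
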